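\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
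\numberwithin{equation}{section}

\begin{document}

\title[Integral points on log Calabi--Yau varieties]{Integral points on log Calabi--Yau varieties\\ over the rational function field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that integral points are Zariski dense on an affine log Calabi--Yau variety over $\cc(t)$ whose boundary has a split zero-dimensional stratum. The dimension is arbitrary, and no extension of the field is needed. The same conclusion holds when the boundary is smooth and does not vary with $t$. For instance, a smooth affine hypersurface of degree $n$ in $n$ variables over $\cc(t)$, with polynomial coefficients and a constant nonsingular leading form, has a Zariski dense set of points with coordinates in $\cc[t]$. Over a curve of genus $g$, we obtain density for split $n$-dimensional pairs once $ng$ additional poles are allowed.
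\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a projective variety over a number field or the function field of a curve, and let $D$ be a divisor on $X$. The sign of $K_X+D$ is expected to govern the integral points of $U=X\setminus D$. The log Calabi--Yau case $K_X+D\sim_\qq 0$ is the borderline. There, integral points are expected to be Zariski dense after a finite extension of the field and of the set of places at which poles are allowed. This problem was raised by Hassett and Tschinkel~\cite{HT01}, and it is part of Campana's conjectures on special varieties~\cite{Cam11}. In this article, we prove density over $\cc(t)$ for two classes of log Calabi--Yau varieties of arbitrary dimension.

\subsection{Integral points over function fields}
Let $B$ be a smooth projective complex curve, let $S\subset B$ be a nonempty finite set, and write $B^\circ=B\setminus S$. Given a model $\cU\to B^\circ$ of $U$, an \emph{$S$-integral point} is a section $B^\circ\to\cU$.

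Hassett and Tschinkel~\cite{HT08} proved density for suitable $S$ when $X$ and $D$ are smooth, $D$ is rationally connected, and its normal bundle is effective and nontrivial. Chen and Zhu~\cite{CZ18} proved strong approximation for affine complete intersections of low degree. These results concern the log Fano side of the problem, where sections of large degree with prescribed poles move in large families. In the log Calabi--Yau case, the expected dimension of such a family does not grow with the degree. The results that we know in this case rely on a torus, a group action, or a pencil of conics (see, e.g.,~\cite{Beu95,HT01} over number fields).

By an \emph{affine log Calabi--Yau pair} we mean a log canonical pair $(X,D)$ such that $X$ is smooth, projective and geometrically rationally connected, $D$ is reduced, $K_X+D\sim_\qq0$, and $X\setminus D$ is affine. Rational connectedness is automatic if $D$ is the support of an effective ample divisor~\cite{Zha06}. An \emph{affine line} in a complex variety is the image of a nonconstant morphism from $\Af^1$.

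\subsection{Pairs of coregularity zero}
A log Calabi--Yau pair has \emph{coregularity zero}, or maximal boundary, if a dlt modification has a zero-dimensional stratum over the algebraic closure~\cite{KX16,Mor24}. Roughly, we call the pair \emph{split} if such a stratum and the branches through it are defined over the ground field; see Definition~\ref{def:split}.

\begin{introthm}\label{thm:coreg0}
Let $B=\pp^1$. Let $\cX^\circ\to B^\circ$ be a smooth projective morphism and $\cD^\circ$ a relative effective divisor on $\cX^\circ$. Assume the following:
\begin{itemize}
\item every fiber of $(\cX^\circ,\cD^\circ)$ is an affine log Calabi--Yau pair;
\item the variety $\cU=\cX^\circ\setminus\cD^\circ$ is affine; and
\item the generic fiber is split of coregularity zero.
\end{itemize}
Then, for every $b\in B^\circ$, each point of $U_b$ that lies on no affine line in $U_b$ lies on a section $B^\circ\to\cU$. In particular, the $S$-integral points are Zariski dense.
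\end{introthm}

Thus, every split affine log Calabi--Yau pair of coregularity zero over $\cc(t)$ has dense $S$-integral points as soon as $S$ is nonempty and contains the places of bad reduction.

The splitting assumption cannot be dropped, even in dimension one. Let $p$ be a very general polynomial of degree $4$, let $S$ consist of $\infty$ and the roots of $p$, and consider the curve $x^2-p(t)y^2=1$. An $S$-integral point gives a function $x+y\sqrt p$ whose divisor is a multiple of the difference of the two points over $\infty$. This difference has infinite order in the Jacobian, so the only such points are $(\pm1,0)$.

Theorem~\ref{thm:coreg0} applies to varieties that contain no open torus.

\begin{introcor}\label{cor:rigid}
Let $n\geq3$, and let $f\in\cc[t][x_1,\dots,x_n]$ have degree $n$ and leading form
\[
x_1x_2\cdots x_n+G(t;x_2,\dots,x_n).
\]
Assume that the closure $X\subset\pp^n_{\cc(t)}$ of $\{f=0\}$ is smooth. Let $\delta\in\cc[t]$ be a nonzero polynomial vanishing at the values of $t$ for which this closure is singular. Then the solutions of $f=0$ in $\cc[t,\delta^{-1}]^n$ are Zariski dense in $X$.
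\end{introcor}

The smoothness assumption holds for a general choice of $G$ and of the terms of lower degree. For $n\geq4$, the variety $X$ is not geometrically rational~\cite{IM71,dF13}.

\subsection{Pairs with constant boundary}
Our second theorem concerns the opposite extreme, in which the boundary is smooth. Here the fibers may be singular or reducible.

\begin{introthm}\label{thm:constant}
Let $B=\pp^1$. Let $\cX^\circ\to B^\circ$ be a flat projective morphism and $\cD^\circ$ an effective Cartier divisor on $\cX^\circ$. Assume the following:
\begin{itemize}
\item the generic fiber is an affine log Calabi--Yau pair;
\item the variety $\cU=\cX^\circ\setminus\cD^\circ$ is affine; and
\item we have $\cD^\circ\simeq D_0\times B^\circ$ over $B^\circ$, with $D_0$ smooth.
\end{itemize}
Then the $S$-integral points are Zariski dense.
\end{introthm}

\begin{introcor}\label{cor:polynomial}
Let $n\geq2$, and let $f\in\cc[t][x_1,\dots,x_n]$ have degree $n$. Assume that the leading form of $f$ is nonsingular and independent of $t$, and that $U=\{f=0\}$ is smooth over $\cc(t)$. Then the solutions of $f=0$ in $\cc[t]^n$ are Zariski dense in $U$.
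\end{introcor}

For example, the corollary applies to $x_1^n+\dots+x_n^n=h(t;x_1,\dots,x_n)$ whenever $h$ has degree less than $n$ in the $x_i$ and the generic fiber is smooth.

\subsection{Curves of higher genus}
Every pair of coregularity zero becomes split over a finite extension of the function field, but the extension may have positive genus. In that case, we prove a weaker statement.

\begin{introthm}\label{thm:genus}
Let $B$ have genus $g$. Let $(X,D)$ be an $n$-dimensional affine log Calabi--Yau pair over $\cc(B)$ which is split of coregularity zero, and fix a model of $U=X\setminus D$. There is a finite set $S\subset B$ with the following property. The points of $U(\cc(B))$ that are integral outside $S$ and at most $ng$ further places are Zariski dense.
\end{introthm}

The further places depend on the point, and we do not know how to remove them. So this article does not settle potential density over all function fields, and it says nothing about number fields.

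\subsection{On the techniques of the article}
Free sections are produced by the comb construction of Koll\'ar, Miyaoka, and Mori~\cite{KMM92}. Starting from a section inside the boundary is an idea of Hassett and Tschinkel~\cite{HT08}. Keel and Yu~\cite{KY23} study rational curves in a fixed affine log Calabi--Yau variety through the map that records the pointed domain and one point of the image. They use that no affine line passes through a very general point. We apply the same principle to sections of a varying family. The rescaling in Lemma~\ref{lem:rescaling} is an algebraic form of Brody's argument~\cite{Bro78}, and is close to an argument of Jelonek~\cite{Jel93}. Our contribution is to show that the boundary strata supply sections with exactly enough deformations for the poles to be moved freely, and then to move all the poles into $S$.

\section*{Strategy of the proof}

Let $\cX\to B$ be a smooth projective model of $X$ and let $\cD$ be the closure of $D$. The \emph{weight} of a section $s$ is the number $(K_{\cX/B}+\cD)\cdot s$. Since $K_X+D\sim_\qq0$, it depends only on the fiber components that $s$ meets. The proof has three parts.

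\subsection*{Sections of small weight}
A split zero-dimensional stratum spreads out to a section on a birational model, and this section has weight zero by adjunction. We transfer it to a section of nonpositive weight on a model of $X$. When the boundary is constant, a constant section of the boundary plays the same role. This is done in \S\ref{sec:weight}.

\subsection*{Moving the poles}
Adding curves in fibers does not change the weight, so we may assume that the section is free. If $B=\pp^1$ and $m=\cD\cdot s$, then $s$ moves in a family $H$ of dimension at least $m+n$. This is the dimension of $B^{(m)}\times U_{b_0}$, where $B^{(m)}$ is the symmetric product. In \S\ref{sec:poles}, we show that the map
\[
H\to B^{(m)}\times U_{b_0},\qquad s\mapsto (s^*\cD,\,s(b_0))
\]
is generically finite. Hence, it is dominant.

\subsection*{Passing to the limit}
We let all $m$ poles tend to a point of $S$, while the value at $b_0$ tends to a point $x$. If the sections escaped to the boundary, then rescaling the base at $b_0$ would produce an affine line through $x$. For very general $x$ there is no such line, so the limit is an $S$-integral point. This argument, which also gives the generic finiteness above, is in \S\ref{sec:limits}.

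\section{Preliminaries}

Throughout, $B$ is a smooth projective connected complex curve of genus $g$, and $K=\cc(B)$. The set $S\subset B$ is finite and nonempty, so $B^\circ=B\setminus S$ is affine. We use resolutions that are isomorphisms over the locus where the given data already have simple normal crossings~\cite[\S10.4]{Kol13}.

\subsection{Volume forms and split pairs}
Let $(X,D)$ be an affine log Calabi--Yau pair of dimension $n\geq1$ over a field $k$ of characteristic zero. Fix $N>0$ with $N(K_X+D)\sim0$. A \emph{volume form} is a generator $\omega$ of $H^0(X,N(K_X+D))$.

\begin{definition}\label{def:split}
The pair $(X,D)$ is \emph{split of coregularity zero} if there are a smooth $k$-variety $V$ birational to $X$, a point $y\in V(k)$, and a regular system of parameters $u_1,\dots,u_n$ of $\cO_{V,y}$ such that
\[
\omega=h\cdot(\dlog u_1\wedge\dots\wedge\dlog u_n)^{\otimes N}
\]
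for a unit $h\in\cO_{V,y}$.
\end{definition}

A dlt pair has simple normal crossings at a zero-dimensional stratum. So the definition is satisfied if a dlt modification has such a stratum which, together with its branches, is defined over $k$.

The following fact is standard.

\begin{lemma}\label{lem:lines}
Let $(X,D)$ be an affine log Calabi--Yau pair over $\cc$. The affine lines in $U=X\setminus D$ are contained in a countable union of proper closed subsets.
\end{lemma}

\begin{proof}
The nonconstant morphisms $\Af^1\to U$ are parametrized by countably many irreducible varieties $T$. Suppose that one of the maps $T\times\Af^1\to U$ is dominant. Cutting down and shrinking $T$, we may assume that $T$ is smooth and that the map is dominant and generically finite. Since $(X,D)$ is log canonical, $\omega$ has logarithmic poles on a simple normal crossing compactification of $U$. Hence, it pulls back to a nonzero logarithmic pluricanonical form on $T\times\Af^1$. Restricting to a general fiber over $T$, we get a nonzero section of $N(K_{\pp^1}+\{\infty\})$. This is impossible.
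\end{proof}

\subsection{Models and weights}
Let $(X,D)$ be an affine log Calabi--Yau pair over $K$ with volume form $\omega$. A \emph{birational model} is a smooth projective complex variety $\cY$ with a morphism to $B$ and a birational map from its generic fiber to $X$. It is a \emph{model of $X$} if this map is an isomorphism.

A section $s$ of $\cY\to B$ lies in the smooth locus of this morphism. So $s$ meets exactly one component $\Gamma_b(s)$ of the fiber over $b$, this component has multiplicity one, and the intersection is transverse.

We view $\omega$ as a rational section of $\cO_\cY(NK_{\cY/B})$. Its order along a vertical prime divisor $\Gamma$ depends only on the valuation defined by $\Gamma$, and not on the model.

\begin{definition}
The \emph{weight} of a section $s$ of a birational model is
\[
w(s)=\frac1N\sum_{b\in B}\ord_{\Gamma_b(s)}\omega .
\]
\end{definition}

Let $\cX$ be a model of $X$ and let $\cD$ be the closure of $D$. The divisor $\Div(\omega)+N\cD$ is vertical. Intersecting it with a section $s$, we obtain
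\begin{equation}\label{eq:weight}
w(s)=(K_{\cX/B}+\cD)\cdot s .
\end{equation}

\begin{lemma}\label{lem:density}
Let $\cX$ be a model of $X$ and let $b_0\in B$. A set of sections of $\cX$ whose values at $b_0$ are dense in the fiber $X_{b_0}$ defines a Zariski dense subset of $X(K)$.
\end{lemma}

\begin{proof}
The closure in $\cX$ of a proper closed subset of $X$ is flat over $B$. So it meets $X_{b_0}$ in dimension less than $n$.
\end{proof}

\subsection{Free sections}
We use the comb construction in the following form. It goes back to~\cite{KMM92}; see~\cite[II.7 and IV.6]{Kol96}, \cite[\S2]{GHS03}, and~\cite{HT06}.

\begin{lemma}\label{lem:comb}
Let $\cY\to B$ be a morphism from a smooth projective variety with rationally connected general fiber. Let $\sigma$ be a section and let $Z\subset B$ be a finite set. There is a section $s$ such that
\begin{itemize}
\item we have $\Gamma_b(s)=\Gamma_b(\sigma)$ for every $b\in B$; and
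\item we have $H^1(B,s^*T_{\cY/B}(-Z))=0$.
\end{itemize}
\end{lemma}

The section $s$ is a general smoothing of the union of $\sigma$ and sufficiently many very free curves in general fibers. These curves do not meet the reducible fibers, which gives the first property. By the second property, the scheme of sections is smooth at $s$ of dimension
\begin{equation}\label{eq:dimension}
-K_{\cY/B}\cdot s+n(1-g),
\end{equation}
where $n$ is the relative dimension, and evaluation at the points of $Z$ is a smooth morphism near $s$.

\section{Limits of sections}\label{sec:limits}

This section contains a compactness statement for sections with moving poles.

\begin{notation}\label{not:solutions}
Let $\cU\subset B^\circ\times\Af^r$ be a closed subscheme, let $b_0\in B^\circ$, and let $c$ be a positive integer. Let $F$ be an extension of $\cc$ and let $\Delta$ be an effective divisor on $B_F$. A \emph{solution with poles bounded by $\Delta$} is a tuple
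\[
u=(u_1,\dots,u_r)\in H^0\bigl(B_F,\cO(c(\Delta+S))\bigr)^r
\]
that satisfies the equations of $\cU$. It defines a section of $\cU$ away from $\Supp\Delta$.
\end{notation}

\begin{lemma}\label{lem:rescaling}
Let $R=\cc[[\epsilon]]$ and $F=\cc((\epsilon))$. Let $\Delta$ be a relative effective Cartier divisor on $B_R$ whose special fiber $\Delta_0$ does not contain $b_0$. Let $u$ be a solution over $F$ with poles bounded by $\Delta_F$. Assume the following:
\begin{itemize}
\item the value $u(b_0)$ belongs to $R^r$; and
\item its reduction $x\in U_{b_0}$ lies on no affine line in $U_{b_0}$.
\end{itemize}
Then each $u_i$ belongs to $M=H^0\bigl(B_R,\cO(c(\Delta+S))\bigr)$. In particular, the reduction of $u$ is a solution over $\cc$ with poles bounded by $\Delta_0$ and with value $x$ at $b_0$.
\end{lemma}

\begin{proof}
Let $z$ be a local parameter of $B$ at $b_0$.

\medskip\noindent\textit{Step 1.} We reduce to a statement about Taylor coefficients.

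The $R$-module $M$ is free of finite rank, $M\otimes_RF$ is the space of sections over $B_F$, and $M/\epsilon M$ embeds in $H^0(B,\cO(c(\Delta_0+S)))$. The divisor $\Delta+S$ is disjoint from $\{b_0\}\times\Spec R$. So Taylor expansion gives a map $M\to R[[z]]$, which is injective modulo $\epsilon$. Therefore, an element of $M\otimes_RF$ lies in $M$ if and only if all of its Taylor coefficients lie in $R$.

Choose $a\geq0$ with $\epsilon^au_i\in M$ for all $i$, and write $u_i=\sum_{j\geq0}a_{ij}z^j$. Then $\val(a_{ij})\geq-a$ for all $i$ and $j$, and $a_{i0}\in R$. We must show that every $a_{ij}$ lies in $R$.

\medskip\noindent\textit{Step 2.} We assume that some $a_{ij}$ is not in $R$, and we rescale.

Set
\[
\lambda=\sup_{i,\;j\geq1}\frac{-\val(a_{ij})}{j}.
\]
This number is positive. The supremum is attained, since the terms are at most $a/j$. In particular, $\lambda$ is rational. Let $R'$ be a finite extension of $R$ of the form $\cc[[\epsilon^{1/q}]]$ that contains $\epsilon^\lambda$. By the choice of $\lambda$, we have
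\[
v_i(\zeta):=u_i(\epsilon^\lambda\zeta)=\sum_{j\geq0}a_{ij}\epsilon^{\lambda j}\zeta^j\in R'[[\zeta]].
\]
The coefficient of $\zeta^j$ has valuation at least $\lambda j-a$. Hence, the reduction $\bar v_i\in\cc[[\zeta]]$ is a polynomial. Since the supremum is attained, some $\bar v_i$ is nonconstant. Moreover, $\bar v(0)=x$.

\medskip\noindent\textit{Step 3.} We obtain an affine line through $x$.

Let $P\in\cO(B^\circ)[y_1,\dots,y_r]$ vanish on $\cU$, and expand its coefficients in $\cc[[z]]$. We have $P(z,u(z))=0$ in $F[[z]]$. Substitute $z=\epsilon^\lambda\zeta$ and reduce modulo the maximal ideal of $R'$. This gives $P(0,\bar v(\zeta))=0$. Thus, $\bar v$ is a nonconstant morphism $\Af^1\to U_{b_0}$ through $x$, contrary to the assumption.

We conclude that $u\in M^r$. The equations of $\cU$ hold for $u$ on $B^\circ_R\setminus\Supp\Delta$, so they hold for its reduction.
\end{proof}

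\begin{corollary}\label{cor:finite}
Let $\Delta$ be an effective divisor on $B$ that does not contain $b_0$. Let $x\in U_{b_0}$ lie on no affine line in $U_{b_0}$. There are only finitely many solutions over $\cc$ with poles bounded by $\Delta$ and with value $x$ at $b_0$.
\end{corollary}

\begin{proof}
These solutions form a closed subset $\Lambda$ of the affine space $H^0(B,\cO(c(\Delta+S)))^r$. If $\Lambda$ contained a curve, then a point at infinity of this curve would give a $\cc((\epsilon))$-point of $\Lambda$ that is not a $\cc[[\epsilon]]$-point. This contradicts Lemma~\ref{lem:rescaling}, applied to the constant divisor $\Delta$.
\end{proof}

\section{Moving the poles}\label{sec:poles}

We now show that a single section of nonpositive weight gives density over $\pp^1$. The section is allowed to lie in the boundary.

\begin{notation}\label{not:setting}
Let $(X,D)$ be an $n$-dimensional affine log Calabi--Yau pair over $K$. Let $\cU$ be an integral affine scheme of finite type over $B^\circ$ with generic fiber $U=X\setminus D$. Let $\cX$ be a model of $X$, let $\cD$ be the closure of $D$, and let $\sigma$ be a section of $\cX$. We assume the following:
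\begin{itemize}
\item[(i)] we have $w(\sigma)\leq0$; and
\item[(ii)] for every $b\in B^\circ$, each regular function on $\cU$ is regular at the generic point of $\Gamma_b(\sigma)$.
\end{itemize}
A point $b_0\in B^\circ$ is \emph{good} if the fiber $(X_{b_0},D_{b_0})$ is an affine log Calabi--Yau pair and $\cX\setminus\cD=\cU$ over a neighborhood of $b_0$. All but finitely many points are good.

Fix a closed embedding $\cU\subset B^\circ\times\Af^r$ with coordinates $f_1,\dots,f_r$. Let $c>0$ bound the orders of the poles of the $f_i$ along the prime divisors of $\cX$. We use Notation~\ref{not:solutions} with these choices.
\end{notation}

\begin{proposition}\label{prop:family}
In the setting of Notation~\ref{not:setting}, let $b_0$ be a good point. There are an integer $m\geq0$ and an irreducible variety $H$ of sections of $\cX$ such that:
\begin{itemize}
\item[(1)] every $s\in H$ satisfies $s(b_0)\notin\cD$ and $\cD\cdot s=m$;
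\item[(2)] for every extension $F$ of $\cc$ and every $s\in H(F)$, the tuple $(f_i\circ s)_i$ is a solution with poles bounded by $s^*\cD$;
\item[(3)] the evaluation map $H\to U_{b_0}$ is dominant; and
\item[(4)] the image of the morphism
\[
\Phi\colon H\to B^{(m)}\times U_{b_0},\qquad s\mapsto(s^*\cD,\,s(b_0))
\]
has dimension at least $m+n-ng$.
\end{itemize}
\end{proposition}

\begin{proof}
We first construct $H$, then bound the poles, and finally compute the dimension of the image.

\medskip\noindent\textit{Step 1.} We construct $H$ and prove (1) and (3).

Apply Lemma~\ref{lem:comb} to $\sigma$ and $Z=\{b_0\}$, and call the resulting section $s_0$. Let $H'$ be the irreducible component of the scheme of sections that contains $s_0$, with its reduced structure. Evaluation at $b_0$ is smooth at $s_0$, so $H'\to X_{b_0}$ is dominant. Let $H\subset H'$ be the preimage of $U_{b_0}$, and let $m=\cD\cdot s_0$. Intersection numbers are constant on $H'$. Hence, (1) and (3) hold, and $\Gamma_b(s)=\Gamma_b(\sigma)$ for all $s\in H$ and $b\in B$. In particular, $w(s_0)=w(\sigma)\leq0$. By~\eqref{eq:weight} and~\eqref{eq:dimension}, we have
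\begin{equation}\label{eq:dimH}
\dim H=m-w(\sigma)+n(1-g)\geq m+n-ng .
\end{equation}

\medskip\noindent\textit{Step 2.} We prove (2).

The function $f_i$ is regular on $U$, so its poles on $\cX$ lie in $\cD$ and in fibers. Let $\cX'$ be the complement in $\cX$ of all fiber components other than the $\Gamma_b(\sigma)$. Every member of $H$ lies in $\cX'$. By (ii), the only poles of $f_i$ on $\cX'$ lie in $\cD$ and in the fibers over $S$. So $f_i$ is a section over $\cX'$ of $\cO(c(\cD+\pi^*S))$, where $\pi\colon\cX\to B$ is the structure morphism. Pulling back by $s$ gives (2).

\medskip\noindent\textit{Step 3.} We prove (4).

By (3) and Lemma~\ref{lem:lines}, there is $s\in H$ such that $x=s(b_0)$ lies on no affine line in $U_{b_0}$. The divisor $s^*\cD$ does not contain $b_0$. A member of $H$ is determined by its composites with the $f_i$. So, by (2) and Corollary~\ref{cor:finite}, the fiber of $\Phi$ through $s$ is finite. As $H$ is irreducible, the image of $\Phi$ has dimension $\dim H$. Now (4) follows from~\eqref{eq:dimH}.
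\end{proof}

\begin{theorem}\label{thm:criterion}
In the setting of Notation~\ref{not:setting}, assume that $B=\pp^1$. Let $b_0$ be a good point, and let $x\in U_{b_0}$ lie on no affine line in $U_{b_0}$. Then there is a section $B^\circ\to\cU$ through $x$. In particular, the $S$-integral points of $\cU$ are Zariski dense in $U$.
\end{theorem}

\begin{proof}
Let $H$, $m$, and $\Phi$ be as in Proposition~\ref{prop:family}. The variety $B^{(m)}\times U_{b_0}$ is irreducible of dimension $m+n$. Since $g=0$, the morphism $\Phi$ is dominant.

Fix $p\in S$. Choose an irreducible curve in $B^{(m)}\times U_{b_0}$ through $(mp,x)$ whose general point is in the image of $\Phi$. Choose a curve in $H$ that dominates it, and complete the smooth compactification of the latter curve at a point over $(mp,x)$. We obtain $s\in H(\cc((\epsilon)))$ such that $\Phi(s)$ extends to a $\cc[[\epsilon]]$-point with special point $(mp,x)$.

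Thus, $s^*\cD$ extends to a relative divisor with special fiber $mp$, and $s(b_0)$ specializes to $x$. By Proposition~\ref{prop:family}(2) and Lemma~\ref{lem:rescaling}, there is a solution over $\cc$ with poles bounded by $mp$ and with value $x$ at $b_0$. As $p\in S$, this solution is a section $B^\circ\to\cU$.

The last assertion follows from Lemma~\ref{lem:lines} and Lemma~\ref{lem:density}.
\end{proof}

\section{Sections of small weight}\label{sec:weight}

It remains to verify conditions (i) and (ii) of Notation~\ref{not:setting}. In this section, the genus of $B$ is arbitrary.

\subsection{Zero-dimensional strata}
The weight of a zero-dimensional stratum is computed by adjunction.

\begin{lemma}\label{lem:stratum}
Let $(X,D)$ be an affine log Calabi--Yau pair over $K$ which is split of coregularity zero. Then some birational model $\cY$ has a section $\tau$ with $w(\tau)=0$.
\end{lemma}

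\begin{proof}
Let $V$, $y$, and $u_1,\dots,u_n$ be as in Definition~\ref{def:split}. The divisor of $\omega$ has simple normal crossing support at $y$. Compactifying and resolving away from $y$, we may assume that $V$ is projective and that this support has simple normal crossings everywhere.

Choose a smooth projective $\cY\to B$ with generic fiber $V$. Outside finitely many fibers, the support of $\Div(\omega)$ has simple normal crossings relative to $B$. After a resolution supported in these fibers, we may assume the following: for every $b\in B$, the union of $\Supp\Div(\omega)$ and the fiber over $b$ has simple normal crossings.

Let $\tau$ be the closure of $y$, and let $\cE_j$ be the closure of the component of $\{u_j=0\}$ through $y$. At the point $\tau(b)$, the $n+1$ divisors $\cE_1,\dots,\cE_n,\Gamma_b(\tau)$ meet. Since $\dim\cY=n+1$, no other component of $\Div(\omega)$ passes through this point. Therefore,
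\[
NK_{\cY/B}\cdot\tau=\Div(\omega)\cdot\tau=-N\sum_{j=1}^n\cE_j\cdot\tau+Nw(\tau).
\]
On the other hand, $\tau$ is a connected component of the transverse intersection of the $\cE_j$. Its normal bundle is $\tau^*T_{\cY/B}\simeq\bigoplus_j\tau^*\cO(\cE_j)$. Hence, $K_{\cY/B}\cdot\tau=-\sum_j\cE_j\cdot\tau$, and $w(\tau)=0$.
\end{proof}

The fiber components met by $\tau$ may lie over the boundary of the given family. Away from $S$, we replace them with the fibers of that family. Log canonicity guarantees that the weight does not increase.

\begin{proposition}\label{prop:coreg0}
Let $(\cX^\circ,\cD^\circ)\to B^\circ$ satisfy the assumptions of Theorem~\ref{thm:coreg0}, with $B$ of any genus. Then there are a model $\cX$ that restricts to $\cX^\circ$ over $B^\circ$ and a section $\sigma$ of $\cX$ with $w(\sigma)\leq0$.
\end{proposition}

\begin{proof}
Let $\cY$ and $\tau$ be given by Lemma~\ref{lem:stratum}, and write $\Gamma_b=\Gamma_b(\tau)$.

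\medskip\noindent\textit{Step 1.} We show that $\ord_{X_b}\omega\leq\ord_{\Gamma_b}\omega$ for every $b\in B^\circ$.

Let $z$ be a local parameter at $b$ and let $a=\ord_{X_b}\omega$. The fiber $X_b$ is irreducible and reduced. So, near $X_b$, the form
\[
\eta=z^{-a}\,\omega\otimes(\dlog z)^{\otimes N}
\]
generates $\cO(N(K_{\cX^\circ}+\cD^\circ+X_b))$. The divisor $\Gamma_b$ has multiplicity one in its fiber. Hence, as a pluricanonical form on $\cY$, the form $\eta$ has order $\ord_{\Gamma_b}\omega-a-N$ along $\Gamma_b$. Therefore, the log discrepancy of $\Gamma_b$ with respect to $(\cX^\circ,\cD^\circ+X_b)$ equals
\[
\frac1N\bigl(\ord_{\Gamma_b}\omega-a\bigr).
\]
The pair $(X_b,D_b)$ is log canonical. By inversion of adjunction~\cite{Kaw07}, so is $(\cX^\circ,\cD^\circ+X_b)$ near $X_b$. Thus, this number is nonnegative.

\medskip\noindent\textit{Step 2.} We construct $\cX$.

Extend $\cX^\circ$ to a projective variety over $B$. A divisorial valuation is extracted by finitely many blow-ups of its successive centers~\cite[Lemma~2.45]{KM98}. For $b\in S$, the centers of $\Gamma_b$ lie over $b$. So, after blow-ups and a resolution over $S$, we obtain a model $\cX$ that restricts to $\cX^\circ$ and on which $\Gamma_b$ is a divisor for every $b\in S$. The birational map $\cY\dashrightarrow\cX$ is a local isomorphism along a dense open subset $\Gamma_b^\circ$ of each of these divisors.

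\medskip\noindent\textit{Step 3.} We construct $\sigma$.

Apply Lemma~\ref{lem:comb} to $\tau$ and $Z=S$. A general deformation of the resulting section of $\cY$ passes through $\Gamma_b^\circ$ for every $b\in S$. As $S$ is nonempty, this deformation meets the open set where $\cY\dashrightarrow\cX$ is an isomorphism. So it induces a section $\sigma$ of $\cX$ with $\Gamma_b(\sigma)=\Gamma_b$ for $b\in S$. For $b\in B^\circ$, we have $\Gamma_b(\sigma)=X_b$. By Step~1,
\[
Nw(\sigma)=\sum_{b\in S}\ord_{\Gamma_b}\omega+\sum_{b\in B^\circ}\ord_{X_b}\omega\leq Nw(\tau)=0. \qedhere
\]
\end{proof}

\subsection{Constant boundaries}

\begin{proposition}\label{prop:constant}
Let $(\cX^\circ,\cD^\circ)\to B^\circ$ satisfy the assumptions of Theorem~\ref{thm:constant}, with $B$ of any genus. Then there are a model $\cX$ of the generic fiber and a section $\sigma$ that satisfy conditions (i) and (ii) of Notation~\ref{not:setting}.
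\end{proposition}

\begin{proof}
By flatness, $\cX^\circ$ is integral. It is smooth along $\cD^\circ$, because $\cD^\circ$ is a smooth Cartier divisor. Compactifying and resolving, we obtain a model $\cX$ which agrees with $\cX^\circ$ near $\cD^\circ$ and on which $\cD$ is smooth.

The birational map $\rho\colon\cD\dashrightarrow D_0\times B$ is an isomorphism over $B^\circ$. It becomes a morphism after blow-ups of $\cD$ along smooth centers over $S$. We perform these blow-ups on $\cX$, so we may assume that $\rho$ is a morphism.

Now $\rho$ is an isomorphism outside a closed subset of $D_0\times S$ that has codimension at least two in $D_0\times B$. For general $p\in D_0$, the curve $\{p\}\times B$ avoids this subset. It lifts to a section $\sigma\subset\cD$. By~\eqref{eq:weight} and adjunction,
\[
w(\sigma)=(K_{\cX/B}+\cD)\cdot\sigma=K_{\cD/B}\cdot\sigma=K_{(D_0\times B)/B}\cdot(\{p\}\times B)=0 .
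\]
This proves (i). For $b\in B^\circ$, the divisor $\Gamma_b(\sigma)$ is the strict transform of a component of a fiber of $\cX^\circ$. This component is not contained in $\cD^\circ$, so its generic point lies in $\cU$. This proves (ii).
\end{proof}

\section{Proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:coreg0}]
Let $\cX$ and $\sigma$ be given by Proposition~\ref{prop:coreg0}. Condition (i) of Notation~\ref{not:setting} holds. Condition (ii) holds because $\Gamma_b(\sigma)=X_b$ for $b\in B^\circ$. Every point of $B^\circ$ is good, so the statement follows from Theorem~\ref{thm:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
Combine Proposition~\ref{prop:constant} and Theorem~\ref{thm:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Two models of $U$ agree outside finitely many places. Enlarging $S$, we may therefore assume that our model comes from a family as in Proposition~\ref{prop:coreg0}. As in the proof of Theorem~\ref{thm:coreg0}, we are in the setting of Notation~\ref{not:setting}. Fix $b_0\in B^\circ$, and let $H$, $m$, and $\Phi$ be given by Proposition~\ref{prop:family}. Each $s\in H$ is integral outside $S\cup\Supp s^*\cD$. If $m\leq ng$, then the members of $H$ suffice, by Lemma~\ref{lem:density}.

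Assume that $\ell=m-ng$ is positive. Let $Z$ be an irreducible closed subset of $B^m\times U_{b_0}$ that maps onto the closure of $\Phi(H)$. Then $Z$ dominates $U_{b_0}$, with generic fiber of dimension at least $\ell$. Hence, for some choice of $\ell$ of the $m$ factors, the projection $Z\to B^\ell\times U_{b_0}$ is dominant. Let $(p_1,\dots,p_\ell)\in B^\ell$ be general. For general $x\in U_{b_0}$, there is then $s\in H$ with
\[
s(b_0)=x\qquad\text{and}\qquad s^*\cD\geq p_1+\dots+p_\ell .
\]
These sections are Zariski dense by Lemma~\ref{lem:density}. Each is integral outside $S\cup\{p_1,\dots,p_\ell\}$ and at most $ng$ further places.
\end{proof}

Finally, we prove the two applications to hypersurfaces. In both, $\cX^\circ\subset\pp^n\times B^\circ$ is defined by the homogenization $\tilde f$ of $f$ with respect to a new variable $x_0$, and $\cD^\circ$ is cut out by $x_0$. The complement $\cU$ is the affine hypersurface $\{f=0\}$. A smooth fiber $X_b$ is Fano, hence rationally connected~\cite{KMM92,Kol96}, and $K_{X_b}+D_b\sim0$ by adjunction.

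\begin{proof}[Proof of Corollary~\ref{cor:polynomial}]
Take $S=\{\infty\}$. We have $\cD^\circ=D_0\times\Af^1$, where $D_0\subset\pp^{n-1}$ is the smooth hypersurface defined by the leading form. The generic fiber is smooth along its boundary, and it is smooth elsewhere by assumption. So Theorem~\ref{thm:constant} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rigid}]
Let $S$ consist of $\infty$ and the roots of $\delta$. We check the assumptions of Theorem~\ref{thm:coreg0}.

\medskip\noindent\textit{Step 1.} We show that every fiber is log canonical.

Rescaling $x_0$, and then $x_1$, degenerates the pair $(\pp^n,X_b+\{x_0=0\})$ isotrivially to $\pp^n$ with its toric boundary. Log canonicity is an open condition in such families, so this pair is log canonical. By adjunction, $(X_b,D_b)$ is log canonical. In particular, $D_b$ is reduced.

\medskip\noindent\textit{Step 2.} We show that the generic fiber is split of coregularity zero.

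Let $p\in X$ be the point where all coordinates other than $x_1$ vanish. In the chart $x_1=1$, we have
\[
\tilde f=x_2\cdots x_n+G(x_2,\dots,x_n)+x_0Q
\]
for some polynomial $Q$. Since $n\geq3$ and $X$ is smooth at $p$, we have $Q(p)\neq0$. So $(x_2,\dots,x_n)$ defines a map $X\to\Af^{n-1}$ that is \'etale near $p$. Up to a unit at $p$, the volume form is
\[
\frac{dx_2\wedge\dots\wedge dx_n}{x_2\cdots x_n+G(x_2,\dots,x_n)} .
\]
Consider the birational monomial morphism $\Af^{n-1}\to\Af^{n-1}$ given by
\[
x_2=u_2u_3\cdots u_n,\qquad x_j=x_2u_j\quad(3\leq j\leq n).
\]
Its base change to a neighborhood of $p$ is a smooth variety $V$ birational to $X$. It has a $\cc(t)$-point $y$ over $p$ at which $u_2,\dots,u_n$ form a regular system of parameters. As $G$ is homogeneous of degree $n$, we have
\[
x_2\cdots x_n+G(x_2,\dots,x_n)=x_2\cdots x_n\bigl(1+u_2\,G(1,u_3,\dots,u_n)\bigr).
\]
The last factor is a unit at $y$. Hence, the volume form is a unit times $\dlog u_2\wedge\dots\wedge\dlog u_n$, as Definition~\ref{def:split} requires.
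\end{proof}

\end{document}
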